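\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\pto}{\overset{\mathrm p}{\to}}
\newcommand{\Gnp}{\mathbb G_{n,p}}
\newcommand{\Go}{G_\circ}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\title[The chromatic number of powers of random graphs]{Extreme neighborhoods in random graphs:\\ the chromatic number of powers}
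\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $r$-th power of a graph joins all pairs of vertices at distance at most~$r$. For fixed $r\ge2$ we study the chromatic number of the $r$-th power of $\Gnp$ as a function of $d=pn$, and find a sharp threshold of order $(\log n)^{1/(\ceil{r/2}+1)}$. Below the threshold the chromatic number equals the clique number, and both are attained by one exceptionally large neighborhood. Above it the chromatic number is asymptotic to $d^r/(2r\log d)$, until $d^r$ has order $n\log n$, where it rises to~$n$ in steps. This proves a conjecture of Frieze, Kang, Raut, Sweering and Verbeek, and answers their questions about the transitions and the leading constant.
\end{abstract}
\maketitle

\section{Introduction}

The chromatic number $\chi$ of an $n$-vertex graph is at least its clique number~$\omega$, and at least $n/\alpha$, where $\alpha$ is its independence number. The first bound is local and the second is global. For the binomial random graph $\Gnp$ the global bound is the one that matters. Bollob\'as~\cite{B88} and \L uczak~\cite{L91a} showed that if $d:=pn\to\infty$ and $p\to0$, then
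\begin{equation}\label{eq:classical}
\frac{\chi(\Gnp)}{d/(2\log d)}\pto1,
\end{equation}
where $\pto$ is convergence in probability.

This paper concerns colorings of $G=\Gnp$ in which vertices of the same color must be at distance more than~$r$. These are the proper colorings of the \emph{$r$-th power} $G^r$, which joins distinct vertices whose distance in $G$ is at most~$r$. The edges of $G^r$ are dependent, and a single large neighborhood in $G$ creates a large clique in $G^r$, so the two lower bounds now compete. For every fixed $r\ge2$ we answer the following questions.
\begin{enumerate}
\item[(i)] What is the asymptotic value of $\chi(G^r)$, and is it close to one of the two lower bounds?
\item[(ii)] For which $p=p(n)$ does $\chi(G^r)=\omega(G^r)$ hold?
\item[(iii)] How large is this common value?
\end{enumerate}

We need some notation. Set $h:=\floor{r/2}$, and let $B_j(S)$ be the set of vertices within distance $j$ of $S$ in~$G$. A \emph{central set} is a set of the form $B_h(\{v\})$ or, if $r$ is odd, of the form $B_h(\{u,v\})$ with $uv\in E(G)$. Let $\beta$ be the largest size of a central set. Central sets are cliques of $G^r$, so
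\begin{equation}\label{eq:trivial}
\Delta(G)+1\le\beta\le\omega(G^r)\le\chi(G^r).
\end{equation}
For $d>1$ we also set
\[
D:=d^r,\qquad K:=\frac{D}{2\log D}=\frac{d^r}{2r\log d},\qquad \tau:=\frac nK .
\]
Thus $K$ is what \eqref{eq:classical} would predict if $G^r$ were a binomial random graph with average degree~$D$, and $\tau$ is the corresponding size of a color class.

\subsection{What determines the chromatic number?}
Our main result answers question~(i). It says that $\chi(G^r)$ is governed by the larger of $\beta$ and $K$, once we allow for the fact that color classes have integer sizes.

\begin{theorem}[Chromatic number of powers]\label{thm:main}
Fix $r\ge2$ and $\eps\in(0,1)$, and set $s_\pm:=\max\{1,\floor{(1\pm\eps)\tau}\}$. If $d\gg1$, then whp\footnote{That is, with probability tending to one as $n\to\infty$.} $\alpha(G^r)\le s_++1$ and
\begin{equation}\label{eq:main}
(1-\eps)\frac n{s_+}\le\chi(G^r)\le\max\Bigl\{\beta,\ (1+\eps)\frac n{s_-}\Bigr\}.
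\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
Fix $r\ge2$ and $\eps>0$.
\begin{enumerate}
\item[(a)] If $d\gg1$ and $D\ll n\log n$, then $\chi(G^r)/\max\{\beta,K\}\pto1$.
\item[(b)] If $d\gg1$ and $\tau\to x\in[0,\infty)\setminus\{2,3,\dots\}$, then $\chi(G^r)/n\pto1/\max\{1,\floor x\}$.
\item[(c)] For every $p=p(n)$, whp
\[
\chi(G^r)\le4\max\{\omega(G^r),\ n/\alpha(G^r)\}.
\]
If $D\ll n\log n$, then the factor $4$ can be replaced by $1+\eps$.
\end{enumerate}
\end{corollary}

The term $\beta$ in \eqref{eq:main} carries no error, because the surroundings of the large degrees can be colored optimally and almost separately from the rest of the graph. Call a vertex \emph{heavy} if its degree exceeds
\[
H:=10\max\{d,\log\log n\},
\]
and let $\Go$ be obtained from $G$ by deleting all edges at heavy vertices.

\begin{proposition}\label{prop:reduction}
Fix $r\ge2$. For every $p=p(n)$, whp
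\begin{equation}\label{eq:reduction}
\chi(G^r)\le\max\{\beta,\ 4H^h+\chi(\Go^r)\}
\quad\text{and}\quad
\omega(G^r)\le\max\{\beta,\ \omega(\Go^r)\}.
\end{equation}
If $d\le\log\log n$, then whp $\chi(G^r)=\beta$.
\end{proposition}

\subsection{When does a single neighborhood decide?}
The answer to question~(ii) is a sharp threshold. Set
\[
q:=\ceil{r/2}+1\qquad\text{and}\qquad d_*:=\Bigl(\frac{2r}{\ceil{r/2}}\log n\Bigr)^{1/q}.
\]
For example, $d_*=2\sqrt{\log n}$ for squares and $d_*=(3\log n)^{1/3}$ for cubes.

\begin{theorem}[Threshold for the local mechanism]\label{thm:threshold}
Fix $r\ge2$, and suppose that $d/d_*\to c\in[0,\infty]$.
\begin{enumerate}
\item[(a)] If $c<1$, then whp $\chi(G^r)=\omega(G^r)=\beta$.
\item[(b)] If $c\ge1$ and $D\ll n\log n$, then $\chi(G^r)/K\pto1$.
\item[(c)] If $c\ge1$ and $D\ll n/\log n$, then $\chi(G^r)/\omega(G^r)\pto c^q$.
\end{enumerate}
\end{theorem}

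Question~(iii) is now an extreme value problem for~$\beta$. Its answer uses a sequence introduced by Ara\'ujo, Griffiths, \v Sileikis and Warnke~\cite{AGSW}. For $1\le d<\log n$ let
\[
\kappa_1:=\frac{\log n}{\log\frac{\log n}{d}}\qquad\text{and}\qquad
\kappa_j:=\frac{\log n}{\log\bigl(1+\frac{\log n}{d\kappa_{j-1}}\bigr)}\quad(j\ge2).
\]
We write $\log^{(j)}$ for the $j$-fold iterated logarithm.

\begin{theorem}[Largest central set]\label{thm:beta}
Fix $r\ge2$. If $1\ll d\ll\log n$, then $\beta/\kappa_h\pto1$. If $d>0$ is constant, then
\[
\frac{\beta}{\log n/\log^{(h+1)}n}\pto1 .
\]
\end{theorem}

\subsection{Background and discussion}
Alon and Mohar~\cite{AM02} bounded the chromatic number of powers of graphs of large girth, and Atkinson and Frieze~\cite{AF04} estimated $\alpha(G^r)$ for large constant~$d$. For constant~$d$, Garapaty, Lokshtanov, Maji and Pothen~\cite{GLMP} found the order of $\chi(G^2)$. Frieze and Raut~\cite{FR} then found its asymptotic value, also for list colorings.

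The closest earlier work is by Frieze, Kang, Raut, Sweering and Verbeek~\cite{FKRSV}. For constant $d$ they proved that whp
\[
\Delta(G^{h})+1\le\chi(G^r)\le\Delta(G^{r-1})+1 .
\]
These bounds agree for $r=2$, but differ by an unbounded factor for every $r\ge3$. They also proved that whp $\chi(G^r)=\Theta(d^r/\log d)$ when $\log n\ll d\le n^{1/r-\Omega(1)}$. In their concluding section they conjectured that whp
\[
\chi(G^r)=\Theta\bigl(\max\{\omega(G^r),\,n/\alpha(G^r)\}\bigr).
\]
The conjecture is stated for constant~$d$, but the discussion around it concerns all densities. It names the transitions between the sparse, intermediate and complete regimes as the main challenge, and asks whether the leading constant is~$1$. For $r\ge2$, Corollary~\ref{cor:main}(c) proves the conjecture for all~$p$, with leading constant $1$ whenever $d^r\ll n\log n$. Theorem~\ref{thm:threshold} and Corollary~\ref{cor:main}(b) locate the transitions.

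Our starting point is the method of~\cite{AGSW}, a paper on maximum tree extension counts that does not consider colorings. Its idea is that extreme neighborhoods in sparse random graphs are trees, in which each unusual feature has a probability cost. These costs add up, and a maximum over $n$ roots can afford a total of $\log n$. We use this idea twice. In Section~\ref{sec:reduction} we charge a cycle for every heavy vertex along it, which shows that the heavy vertices are surrounded by a forest. In Section~\ref{sec:sparse} we divide the budget between the two ends of an edge, which gives $\beta$ and hence~$d_*$. A forest around the large degrees, colored from the top down, is also used in~\cite{FKRSV} for constant~$d$.

The term $K$ needs other tools. We use a second moment over pairs of colorings, as Achlioptas and Naor~\cite{AN05} do, and boost it by concentration, following Frieze~\cite{F90} and \L uczak~\cite{L91b}. For $r=1$ this gives a coloring of all but a few vertices. For $r\ge2$ it only gives a coloring of $(G-U)^r$ for a small set~$U$. That is much weaker, since the paths through $U$ may create many conflicts. We overcome this by showing that $(G-U)^r$ has so many colorings that those with many conflicts cannot account for all of them. This comparison with a first moment is related to the planting argument of Achlioptas and Coja-Oghlan~\cite{AC08}.

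Our results leave the fine behavior at the transitions open.

\begin{problem}
Determine the width of the window around $d_*$ in which $\chi(G^r)=\omega(G^r)$ ceases to hold. Determine also how $\chi(G^r)/n$ passes from $1/j$ to $1/(j-1)$ when $\tau$ tends to an integer $j\ge2$.
\end{problem}

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects the tools we need. In Section~\ref{sec:dense} we color $\Go^r$, and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:main} from Proposition~\ref{prop:reduction}. That proposition is proved independently in Section~\ref{sec:reduction}. Section~\ref{sec:sparse} contains the proofs of Theorems~\ref{thm:threshold} and~\ref{thm:beta}.

\section{Preliminaries}\label{sec:prelim}
The two routine lemmas of this section are proved in Appendix~\ref{app}.

\subsection{Notation and standard inequalities}
Limits are taken as $n\to\infty$, and $n$ is assumed to be large. Implicit constants may depend on $r$ and~$\eps$. We write $a\ll b$ for $a/b\to0$, and $a\sim b$ for $a/b\to1$. Logarithms are natural, and $(n)_j=n(n-1)\cdots(n-j+1)$. The length of a path is its number of edges.

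We use the following facts, for which see~\cite{JLR,Bollobas01}. A binomial random variable $\xi$ satisfies
\begin{equation}\label{eq:chernoff}
\Pr(\xi\ge x)\le(\e\,\E\xi/x)^x\qquad\text{for }x>0 .
\end{equation}
Hence whp $\Delta(G)=O(d+\log n)$. If $d$ is bounded away from zero, then whp
\begin{equation}\label{eq:maxdeg}
\Delta(G)\ge(1-o(1))\log n/\log\log n .
\end{equation}
Harris' inequality states that two decreasing events are positively correlated, and that an increasing and a decreasing event are negatively correlated. Finally, let $Y$ be a function of $n$ independent variables that changes by at most $1$ when one of them is changed. McDiarmid's inequality~\cite{M89} states that $\Pr(Y\le\E Y-x)\le\e^{-2x^2/n}$ for $x\ge0$.

\subsection{Paths and small sets}
The expected number of paths of length $r$ between two given vertices is
\[
\lambda:=(n-2)_{r-1}\,p^r=(1-O(1/n))\,D/n,\qquad\text{and}\qquad\lambda\le D/n .
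\]
The first lemma estimates the probability that such paths are absent.

\begin{lemma}\label{lem:janson}
Assume that $d\ge1$ and $p^r\le1/2$. Let $\Pi$ be a fixed graph on $[n]$ with maximum degree at most~$m$, and let $U\subseteq[n]$. Let $X$ count the paths of length $r$ in $G-U$ whose ends are adjacent in~$\Pi$. Then, for some $C=C(r)$,
\[
\exp\bigl(-(1+p^r)\E X\bigr)\le\Pr(X=0)\le\exp\bigl(-(1-Cd^{r-1}m/n)\,\E X\bigr).
\]
\end{lemma}

The second lemma shows that small sets are cheap to color in $\Go^r$.

\begin{lemma}\label{lem:small}
If $d\ge\log\log n$, then whp every nonempty $S\subseteq[n]$ induces a subgraph of $\Go^r$ with average degree $O\bigl(D\sqrt{|S|/n}+D/\sqrt d\,\bigr)$.
\end{lemma}

\subsection{Extreme generation sizes}
Let $Z_j$ be the size of generation $j$ in a Galton--Watson tree with offspring distribution $\Bin(n,p)$. We quote the following from \cite[Section~5]{AGSW}.

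\begin{theorem}[\cite{AGSW}]\label{thm:AGSW}
Fix $j\ge1$, and suppose that $1\ll d\ll\log n$.
\begin{enumerate}
\item[(a)] For every constant $x>0$ we have $\Pr(Z_j\ge x\kappa_j)=n^{-x+o(1)}$.
\item[(b)] Let $M$ be the maximum, over all vertices $v$, of the number of paths of length $j$ in $G$ starting at~$v$. Then $M/\kappa_j\pto1$.
\item[(c)] We have $\kappa_{j+1}\ge d\kappa_j$. If $d\gg\log\log n$, then $\kappa_j\sim d^{j-1}\kappa_1$. If $d\ll\log^{(j)}n$, then $\kappa_j\sim\log n/\log\bigl((\log^{(j)}n)/d\bigr)$.
\end{enumerate}
\end{theorem}

\section{Powers: the dense case}\label{sec:dense}
Write $\ell:=\log D=r\log d$. We will reduce to the range where $d\gg1$ and $D\le3n\log n$. In this range
\begin{equation}\label{eq:range}
D/n=O(\ell)\qquad\text{and}\qquad p^r\le p^2\le1/d .
\end{equation}
The core of the paper is the following coloring of almost all vertices.

\begin{proposition}\label{prop:bulk}
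Fix $\eps\in(0,1)$. Suppose that $d\ge\log\log n$ and $D\le3n\log n$, and that $s:=\floor{(1-\eps)\tau}\ge2$. Then whp there is a set $R$ of at most $nd^{-\eps/4}$ vertices such that $\chi(\Go^r-R)\le n/s$.
\end{proposition}

\subsection{Proof of the main result: Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $D\ge3n\log n$, then $s_\pm=1$ and the upper bound in \eqref{eq:main} is trivial. Since $\chi(G^r)$ increases and $\alpha(G^r)$ decreases when edges are added to~$G$, the other two claims then follow from the case $D=3n\log n$. So we assume that $D\le3n\log n$.

We first treat independent sets. Let $s:=s_+$. Since $s\ge\tau/2$ and $s+1>(1+\eps)\tau$, we have
\[
\e n/s\le D\qquad\text{and}\qquad\lambda(s+1)/2\ge(1+\eps-o(1))\ell .
\]
Moreover, $d^{r-1}(s+1)/n=O(\ell/d)=o(1)$ by~\eqref{eq:range}. By Lemma~\ref{lem:janson}, a given set of $j\in\{s+1,s+2\}$ vertices is therefore independent in $G^r$ with probability at most $\exp\bigl(-(1-o(1))\lambda\binom j2\bigr)$.

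It follows that the expected number of independent sets of size $s+2$ is at most
\[
\Bigl(\frac{\e n}{s+2}\,D^{-1-\eps+o(1)}\Bigr)^{s+2}=o(1),
\]
so whp $\alpha(G^r)\le s+1$. Similarly, the expected number of vertices that lie in an independent set of size $s+1$ is at most
\[
n\binom{n-1}{s}D^{-(1+\eps-o(1))s}\le n\bigl(D^{-\eps+o(1)}\bigr)^s=o(n).
\]
Hence whp, in every proper coloring of $G^r$, all but $\eps n$ vertices lie in classes of size at most~$s$. This proves the lower bound in~\eqref{eq:main}.

For the upper bound we may assume that $s_-\ge2$ and, by Proposition~\ref{prop:reduction}, that $d\ge\log\log n$. Let $R$ be given by Proposition~\ref{prop:bulk}. By Lemma~\ref{lem:small}, whp every subgraph of $\Go^r[R]$ has a vertex of degree $O(Dd^{-\eps/8})=o(K)$. So $o(K)$ further colors suffice for~$R$. Since $H^h=O(d^{r/2})=o(K)$ and $K\le n/s_-$, whp
\[
4H^h+\chi(\Go^r)\le(1+o(1))\,n/s_- .
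\]
Now \eqref{eq:reduction} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $d\gg1$ and $D\ll n\log n$, then $\tau\to\infty$ and so $s_\pm\sim(1\pm\eps)\tau$. Part~(a) thus follows from \eqref{eq:trivial} and \eqref{eq:main}, as $\eps$ is arbitrary.

In part~(b), for small $\eps$ both $s_+$ and $s_-$ eventually equal $\max\{1,\floor x\}$. If $x=0$, we use the trivial upper bound~$n$. If $x>0$, then $D=\Theta(n\log n)$, and whp $\beta\le4\Delta(G)^h=O(\sqrt D)=o(n)$. In both cases \eqref{eq:main} gives the claim.

In part~(c) we may assume that $d\ge\log\log n$, by Proposition~\ref{prop:reduction}. Theorem~\ref{thm:main} then shows that whp
\[
\chi(G^r)\le\max\Bigl\{\omega(G^r),\ (1+\eps)\frac{s_++1}{s_-}\cdot\frac n{\alpha(G^r)}\Bigr\}.
\]
For $\eps=1/10$ we have $s_+<\frac{11}{9}(s_-+1)$, which implies $s_++1\le3s_-$. If $\tau\to\infty$, then $(s_++1)/s_-\to(1+\eps)/(1-\eps)$ for every~$\eps$. This gives both claims.
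\end{proof}

\subsection{Proof of the main technical result: Proposition~\ref{prop:bulk}}
Throughout this subsection we work under the assumptions of Proposition~\ref{prop:bulk}, so that $H=10d$. Set $k:=\floor{n/s}$, and note that
\begin{equation}\label{eq:params}
k=D^{1-o(1)},\qquad Ds\le2n\ell,\qquad\lambda s/2\le(1-\eps)\ell .
\end{equation}
Let $\Sigma$ be the set of colorings $\sigma:[ks]\to[k]$ in which every class has size~$s$. The other $n-ks<s$ vertices have no color.

A \emph{$\sigma$-path} is a path of length exactly $r$ in $K_n$ whose ends have the same color. The expected number of $\sigma$-paths in $G$ is
\[
\mu:=k\binom s2\lambda\le n\ell .
\]
For $U\subseteq[n]$, let $\cA(\sigma,U)$ be the event that $G-U$ contains no $\sigma$-path. Finally, set
\[
\delta:=d^{-\eps/3},\qquad u:=\floor{\delta n},\qquad z:=\tfrac12|\Sigma|\exp(-\mu-n\ell/d).
\]

The plan is as follows. Lemma~\ref{lem:many} finds a set $U$ of size $u$ for which $\cA(\sigma,U)$ holds for at least $z$ colorings~$\sigma$. Lemma~\ref{lem:few} shows that fewer than $z$ of these have many conflicts in~$G$. We begin with the overlap of two colorings. Let $Q(\sigma,\sigma')$ be the number of vertex pairs that are monochromatic under both $\sigma$ and~$\sigma'$.

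\begin{lemma}\label{lem:overlap}
Fix $\sigma\in\Sigma$, and let $\sigma'\in\Sigma$ be uniformly random. Then
\[
\E\,\e^{\lambda Q(\sigma,\sigma')}\le\exp\bigl(nD^{-\eps+o(1)}\bigr).
\]
\end{lemma}

\begin{proof}
We use the spanning tree bound familiar from cluster expansions. Let $w(i)$ be the sum of $(\e^\lambda-1)^{e(F)}$ over all connected graphs $F$ on~$[i]$. Each such graph contains one of the $i^{i-2}$ trees on~$[i]$. Since $1-\e^{-\lambda}\le\lambda$, for $2\le i\le s$ this gives
\begin{equation}\label{eq:tree}
w(i)\le i^{i-2}(\e^\lambda-1)^{i-1}\e^{\lambda(\binom i2-(i-1))}\le i^{i-2}\bigl(\lambda\e^{\lambda s/2}\bigr)^{i-1}.
\end{equation}
Now $\e^{\lambda Q}$ is the sum of $(\e^\lambda-1)^{e(F)}$ over all graphs $F$ whose edges are monochromatic under both colorings. Grouping these graphs by the vertex sets of their nontrivial components, we obtain
\begin{equation}\label{eq:cluster}
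\E\,\e^{\lambda Q}=\sum_{\mathcal S}\Pr(\text{each }S\in\mathcal S\text{ is monochromatic under }\sigma')\prod_{S\in\mathcal S}w(|S|).
\end{equation}
Here $\mathcal S$ ranges over the families of disjoint sets of size at least two, each contained in a class of~$\sigma$.

The probability that $M$ given vertices receive prescribed colors under $\sigma'$ is at most $s^M/(ks)_M\le(\e/k)^M$, because $(N)_M\ge(N/\e)^M$ for $M\le N$. There are $k$ possible colors for each $S\in\mathcal S$, so the probability in \eqref{eq:cluster} is at most
\[
\prod_{S\in\mathcal S}k(\e/k)^{|S|}\le\prod_{S\in\mathcal S}(\e^2/k)^{|S|-1}.
\]
We now drop the disjointness condition in~\eqref{eq:cluster}. Using \eqref{eq:tree} and $\binom si i^{i-2}\le s^i\e^{i-1}$, we get
\[
\log\E\,\e^{\lambda Q}\le k\sum_{i=2}^s\binom si w(i)\Bigl(\frac{\e^2}{k}\Bigr)^{i-1}\le ks\sum_{i\ge2}y^{i-1},
\qquad\text{where } y:=\frac{\e^3\lambda s\,\e^{\lambda s/2}}{k}.
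\]
By \eqref{eq:params} we have $y\le D^{-\eps+o(1)}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:many}
Whp there is a set $U$ of size $u$ such that $\cA(\sigma,U)$ holds for at least $z$ colorings $\sigma\in\Sigma$.
\end{lemma}

\begin{proof}
Let $N$ count the $\sigma\in\Sigma$ for which $\cA(\sigma,\emptyset)$ holds. By Lemma~\ref{lem:janson} and~\eqref{eq:range}, each such event has probability at least $\exp(-\mu-n\ell/d)$. Thus $\E N\ge2z$.

For $\sigma,\sigma'\in\Sigma$, the pairs that are monochromatic under at least one of the two colorings form a graph with $2k\binom s2-Q(\sigma,\sigma')$ edges and maximum degree at most~$2s$. Since $d^{r-1}s/n=O(\ell/d)$, Lemma~\ref{lem:janson} gives
\[
\Pr\bigl(\cA(\sigma,\emptyset)\cap\cA(\sigma',\emptyset)\bigr)\le\exp\bigl(-2\mu+\lambda Q(\sigma,\sigma')+O(n\ell^2/d)\bigr).
\]
Together with Lemma~\ref{lem:overlap} and $D\ge d^2$, this yields
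\[
\frac{\E N^2}{(\E N)^2}\le\exp\bigl(nD^{-\eps+o(1)}+O(n\ell^2/d)\bigr)\le\exp(nd^{-\eps}).
\]
The Paley--Zygmund inequality therefore shows that $\Pr(N\ge z)\ge\frac14\exp(-nd^{-\eps})$.

Let $Y$ be the least size of a set $U$ for which $\cA(\sigma,U)$ holds for at least $z$ colorings. This is well defined, since $U=[n]$ qualifies. If we change only the edges at a vertex~$v$, then $Y$ changes by at most one, because $v$ can be added to~$U$. We view $G$ as $n$ independent variables, the $v$-th recording the edges from $v$ to smaller vertices. McDiarmid's inequality gives
\[
\tfrac14\exp(-nd^{-\eps})\le\Pr(Y=0)\le\exp\bigl(-2(\E Y)^2/n\bigr).
\]
Hence $\E Y\le nd^{-\eps/2}\ll u$, and whp $Y\le u$ by Markov's inequality. Enlarging $U$ preserves $\cA(\sigma,U)$, so we may take $|U|=u$.
\end{proof}

We next control the conflicts that $\cA(\sigma,U)$ permits. Given $\sigma$ and~$U$, call a path in $K_n$ \emph{stray} if its two ends have the same color, and it either has length less than~$r$, or has length $r$ and meets~$U$. A \emph{bundle} is a family of stray paths such that
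\begin{itemize}
\item no end of one path lies on another path, and
\item the union of the paths has maximum degree at most $10d$.
\end{itemize}
Let $\cB(\sigma,U)$ be the event that $G$ contains a bundle of $m:=\ceil{\delta n\ell^2}$ paths. The degree condition concerns the bundle and not~$G$, so this event is increasing.

\begin{lemma}\label{lem:few}
Whp there are fewer than $z$ pairs $(\sigma,U)$ with $|U|=u$ for which both $\cA(\sigma,U)$ and $\cB(\sigma,U)$ hold.
\end{lemma}

\begin{proof}
Fix $\sigma$ and~$U$. The expected number of $\sigma$-paths in $G$ that contain a given vertex is at most $s\lambda+(r-1)\mu/(n-2)=O(\ell)$. So the expected number of $\sigma$-paths in $G-U$ is $\mu-O(\delta n\ell)$. As $\ell/d\le\delta$, Lemma~\ref{lem:janson} gives
\begin{equation}\label{eq:A}
\Pr(\cA(\sigma,U))\le\exp\bigl(-\mu+O(\delta n\ell)\bigr).
\end{equation}

To estimate $\Pr(\cB(\sigma,U))$ we build a bundle one path at a time. Let $F$ be any graph with maximum degree at most~$10d$. We claim that
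\begin{equation}\label{eq:step}
\sum_P p^{|E(P)\setminus E(F)|}\le\nu,\qquad\text{for some }\nu=O(\delta n\ell)\text{ independent of }F,
\end{equation}
where $P$ ranges over the stray paths with both ends outside $V(F)$.

Give weight $1$ to the edges of $F$ and weight $p$ to all other pairs. The total weight at any vertex is then at most~$11d$, and the term of $P$ in \eqref{eq:step} is the product of its edge weights. We orient $P$ and choose its last vertex at the end. That vertex has the color of the first vertex, so there are at most $s$ choices for it. It lies outside $V(F)$, so the last edge has weight~$p$.

By \eqref{eq:params}, the paths of length $j<r$ thus contribute at most
\[
n(11d)^{j-1}sp=O(Ds/d)=O(n\ell/d).
\]
A stray path of length $r$ can be oriented so that some vertex other than the last lies in~$U$. We choose this vertex and its position, and extend from it in both directions. These paths contribute at most
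\[
ru(11d)^{r-1}sp=O(\delta Ds)=O(\delta n\ell).
\]
This proves~\eqref{eq:step}.

Take the paths of a bundle in any order. Each has its ends outside the union of the earlier ones, and this union has maximum degree at most~$10d$. Applying \eqref{eq:step} $m$ times shows that the expected number of ordered bundles of $m$ paths in $G$ is at most~$\nu^m$. Since $\nu/m=O(1/\ell)=o(1)$, we obtain
\begin{equation}\label{eq:B}
\Pr(\cB(\sigma,U))\le\nu^m/m!\le(\e\nu/m)^m\le\e^{-m}.
\end{equation}

The event $\cA(\sigma,U)$ is decreasing and $\cB(\sigma,U)$ is increasing. By Harris' inequality, both hold with probability at most the product of \eqref{eq:A} and~\eqref{eq:B}. Since $\log\binom nu=O(\delta n\ell)$, the expected number of pairs in the statement is at most
\[
|\Sigma|\exp\bigl(-\mu+O(\delta n\ell)-\delta n\ell^2\bigr)=o(z).
\]
Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bulk}]
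By Lemmas~\ref{lem:many} and~\ref{lem:few}, whp there are $\sigma$ and $U$ for which $\cA(\sigma,U)$ holds and $\cB(\sigma,U)$ fails. Take a maximal matching among the edges of $\Go^r$ that are monochromatic under~$\sigma$, and let $M$ be its size. Join each matched pair by a path of length at most $r$ in~$\Go$. All these paths are stray, because $\cA(\sigma,U)$ holds.

Draw an arc from a path $P$ to another path $P'$ if an end of $P'$ lies on~$P$. The ends of the paths are all distinct, so every out-degree is at most $r-1$. The underlying graph is therefore $(2r-2)$-degenerate, and has an independent set of size at least $M/(2r-1)$. These paths form a bundle, since $\Delta(\Go)\le10d$. Subfamilies of bundles are bundles, so $M<(2r-1)m$.

Let $R$ consist of the $2M$ matched vertices and the vertices without a color. By maximality of the matching, $\sigma$ is a proper coloring of $\Go^r-R$. It uses at most $k\le n/s$ colors, and $|R|\le4rm+s=O(\delta n\ell^2)\le nd^{-\eps/4}$.
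\end{proof}

\section{Powers: reduction to trees near the heavy vertices}\label{sec:reduction}
In this section we prove Proposition~\ref{prop:reduction}. Let $\rho(v)$ be the distance in $G$ from $v$ to the set of heavy vertices, with $\rho(v)=\infty$ if no heavy vertex can be reached. Set $W:=\{v:\rho(v)\le3r\}$.

\begin{lemma}\label{lem:forest}
For every $p=p(n)$, whp $G[W]$ is a forest.
\end{lemma}

The second lemma is deterministic. The depth of a vertex in a rooted forest is its distance from the root of its component.

\begin{lemma}\label{lem:order}
Let $F\subseteq G$ be a rooted forest and $v\in V(F)$. There is a central set contained in $B_r(\{v\})$ that includes every $x\in V(F)$ with $\dist_F(x,v)\le r$ whose depth is at most that of~$v$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Assume that $F:=G[W]$ is a forest, and root its components arbitrarily. Let $A:=\{v:\rho(v)\le2r\}$. Every path of length at most $r$ that starts in $A$ lies in~$W$, so $G^r[A]=F^r[A]$.

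Color the vertices of $A$ in order of increasing depth, always using the least available positive integer. By Lemma~\ref{lem:order}, a vertex $v$ and its earlier neighbors lie in one central set, so $v$ receives a color at most~$\beta$. If $\rho(v)>r$, then this central set has no heavy vertex, and its size is at most $2(1+H+\dots+H^h)\le4H^h$. In that case $v$ receives a color at most~$4H^h$.

Now let $v\notin A$. Every path of length at most $r$ from $v$ avoids the heavy vertices, and ends at a vertex $x$ with $\rho(x)>r$. Hence the edges of $G^r$ outside $A$ belong to $\Go^r$, and the neighbors of $v$ in $A$ have colors at most~$4H^h$. We can therefore finish the coloring with $\chi(\Go^r)$ consecutive colors starting at $4H^h+1$. This proves the first inequality in~\eqref{eq:reduction}.

A clique of $G^r$ that contains a vertex with $\rho(v)\le r$ lies in~$A$. It has at most $\beta$ vertices, since we colored $A$ with at most $\beta$ colors. Every other clique of $G^r$ is a clique of $\Go^r$. This proves the second inequality.

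Finally, let $d\le\log\log n$. By passing to subsequences we may assume that $d\to0$ or that $d$ is bounded away from zero. In the first case $G$ is whp a forest, and Lemma~\ref{lem:order} with $F=G$ gives $\chi(G^r)\le\beta$. In the second case $\Delta(\Go^r)\le2H^r$, so \eqref{eq:trivial} and \eqref{eq:maxdeg} show that whp
\[
4H^h+\chi(\Go^r)=O\bigl((\log\log n)^r\bigr)\ll\beta .
\]
In both cases whp $\chi(G^r)=\beta$.
\end{proof}

\begin{remark}
For constant $d>0$, order the vertices of $A$ as above and put the remaining vertices last. Whp every vertex then has fewer than $\beta$ earlier neighbors in~$G^r$. So the list chromatic number of $G^r$ also equals~$\beta$.
\end{remark}

\subsection{Proofs of Lemmas~\ref{lem:forest} and~\ref{lem:order}}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
A breadth-first search started from all heavy vertices at once partitions $W$ into trees of height at most~$3r$, each rooted at a heavy vertex. Suppose that $G[W]$ has a cycle. Contracting the trees then leaves a multigraph with a cycle, which may be a loop or a double edge. So for some $t\ge1$ there are distinct trees $T_1,\dots,T_t$, vertices $x_i,y_i\in V(T_i)$, and distinct edges $y_ix_{i+1}$ outside the trees, with indices taken modulo~$t$.

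Let $J$ consist of these $t$ edges and the paths from $x_i$ and $y_i$ to the root of~$T_i$, for all~$i$. Then $J$ has as many edges as vertices, namely at most $(6r+1)t$, and every root has degree at most two in~$J$. The part of $J$ in $T_i$ is described by three lengths in $\{0,\dots,3r\}$: those from the point where the two paths meet to $x_i$, to $y_i$ and to the root. Hence $J$ has at most $(3r+1)^{3t}$ possible shapes. Each shape has at most $d^{v(J)}\le H^{(6r+1)t}$ copies in expectation.

Condition on the presence of one copy. If its roots are all heavy, then at least $t(H-2)/2\ge2tH/5$ further edges meet them. The number of such edges is binomial with mean at most $td\le tH/10$. By~\eqref{eq:chernoff}, this event has probability at most $(\e/4)^{2tH/5}\le\e^{-tH/10}$. Thus $G[W]$ has a cycle with probability at most
\[
\sum_{t\ge1}\Bigl((3r+1)^3H^{6r+1}\e^{-H/10}\Bigr)^t,
\]
which tends to zero because $H\to\infty$.
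\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
Let $a$ and $b$ be the vertices reached from $v$ by $h$ and by $\ceil{r/2}$ steps towards the root, respectively, where we stop on reaching the root. Then $a=b$, or else $r$ is odd and $ab$ is an edge. So $B_h(\{a,b\})$ is a central set. It lies in $B_r(\{v\})$, since $h+\ceil{r/2}=r$.

Given $x$ as in the statement, let $w$ be the lowest common ancestor of $v$ and~$x$. Put $i:=\dist_F(v,w)$ and $j:=\dist_F(x,w)$, so that $j\le i$ and $i+j\le r$. If $i\le h$, then $\dist_F(x,a)\le j+h-i\le h$. If $i>h$, then $b$ lies on the path from $v$ to~$w$, and $\dist_F(x,b)=i+j-\ceil{r/2}\le h$.
\end{proof}

\section{Powers: the sparse case}\label{sec:sparse}
It remains to determine $\beta$ and to compare it with~$K$.

\subsection{The largest central set}
For odd $r$ a central set consists of two neighborhoods, grown from the two ends of an edge. We show that sharing the probability cost between them gives no first-order gain.

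\begin{proof}[Proof of Theorem~\ref{thm:beta}]
Suppose first that $1\ll d\ll\log n$, and fix $\eps\in(0,1)$ such that $1/\eps$ is an integer.

For the upper bound, condition on the presence of an edge $uv$ and explore from $\{u,v\}$ breadth first. The number of vertices at distance exactly $j$ from $\{u,v\}$ is stochastically dominated by $Z_j+Z_j'$, where $Z_j'$ is an independent copy of~$Z_j$. If $Z_j+Z_j'\ge(1+2\eps)\kappa_j$, then for some integer $0\le i\le1+1/\eps$ we have
\[
Z_j\ge i\eps\kappa_j\qquad\text{and}\qquad Z_j'\ge(1+\eps-i\eps)\kappa_j .
\]
By Theorem~\ref{thm:AGSW}(a), each of these boundedly many events has probability at most $n^{-1-\eps+o(1)}$. The expected number of edges is $n^{1+o(1)}$, so whp every edge $uv$ satisfies
\[
|B_h(\{u,v\})|\le2+(1+2\eps)\sum_{j=1}^h\kappa_j=(1+2\eps+o(1))\kappa_h ,
\]
where we used $\kappa_{j+1}\ge d\kappa_j$. Every central set with more than one vertex is contained in a set of this form, so the same bound holds for~$\beta$.

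For the lower bound, Theorem~\ref{thm:AGSW}(b) whp provides a vertex $v$ at which at least $(1-\eps)\kappa_h$ paths of length $h$ start. Note that $\kappa_h\gg H^h$. For $d\ge\log\log n$ this follows from $\kappa_h\ge d^{h-1}\kappa_1$ and $\kappa_1\gg d$. For smaller $d$ it follows from $\kappa_h\ge\kappa_1\ge\log n/\log\log n$. So some vertex within distance $h-1$ of $v$ is heavy, and $B_h(\{v\})\subseteq W$. By Lemma~\ref{lem:forest}, whp the paths have distinct ends, which gives $\beta\ge(1-\eps)\kappa_h$.

Now let $d>0$ be constant. Since $\beta$ increases when edges are added, we may bound it from above by its value at average degree $\log^{(h+1)}n$. By the first part and Theorem~\ref{thm:AGSW}(c), this value is whp $(1+o(1))\log n/\log^{(h+1)}n$. For the lower bound we have $\beta>\Delta(G^h)$, and \cite[Theorem~1]{FKRSV} states that whp $\Delta(G^h)\sim\log n/\log^{(h+1)}n$ for constant~$d$.
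\end{proof}

\subsection{Proof of the main result on the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
By Proposition~\ref{prop:reduction} and \eqref{eq:trivial} we may assume that $d\ge\log\log n$. We claim that
\begin{equation}\label{eq:ratio}
K/\beta\pto c^q .
\end{equation}
By passing to subsequences, it suffices to consider three ranges.

If $d\le(\log n)^{1/(2r)}$, then $c=0$. Here $K\le\sqrt{\log n}$, and \eqref{eq:ratio} follows from \eqref{eq:trivial} and~\eqref{eq:maxdeg}.

If $d\ge(\log n)^{9/10}$, then $c=\infty$. Here whp $\Delta(G)=O(d^{10/9})$, and therefore $\beta\le4\Delta(G)^h=O(d^{5r/9})\ll K$.

Otherwise $d=(\log n)^x$ with $1/(2r)\le x\le9/10$. Theorems~\ref{thm:beta} and~\ref{thm:AGSW}(c) show that whp
\[
\beta\sim\frac{d^{h-1}\log n}{(1-x)\log\log n}.
\]
Since $r-h+1=q$, this gives
\[
\frac K\beta\sim\frac{d^q}{\log n}\cdot\frac{1-x}{2rx}.
\]
The last factor lies between two positive constants, which settles the cases $c=0$ and $c=\infty$. If $0<c<\infty$, then $x\to1/q$, so the last factor tends to $\ceil{r/2}/(2r)$. The right-hand side is then asymptotic to $(d/d_*)^q$. This proves~\eqref{eq:ratio}.

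If $c<1$, then for small enough $\eps$ the maximum in \eqref{eq:main} is whp attained by~$\beta$, and \eqref{eq:trivial} gives part~(a). Part~(b) follows from \eqref{eq:ratio} and Corollary~\ref{cor:main}(a).

For part~(c), Lemma~\ref{lem:small} shows that whp every clique $S$ of $\Go^r$ satisfies
\[
|S|-1=O\bigl(D\sqrt{|S|/n}+D/\sqrt d\,\bigr).
\]
Hence $|S|=O(D^2/n+D/\sqrt d\,)$, which is $o(K)$ when $D\ll n/\log n$. By \eqref{eq:reduction}, whp $\beta\le\omega(G^r)\le\max\{\beta,o(K)\}$. Part~(c) now follows from part~(b) and~\eqref{eq:ratio}.
\end{proof}

\appendix

\section{Deferred routine proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:janson}]
Let $\mathcal P$ be the family of paths in $K_n$ that $X$ counts, so that $\E X=|\mathcal P|p^r$. Harris' inequality gives $\Pr(X=0)\ge(1-p^r)^{|\mathcal P|}$. The lower bound follows, since $\log(1-x)\ge-x-x^2$ for $0\le x\le1/2$.

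For the upper bound we use Janson's inequality \cite[Theorem~2.18]{JLR}, in the form
\[
\log\Pr(X=0)\le-\E X+\sum_{P\in\mathcal P}p^r\sum_{P'}p^{|E(P')\setminus E(P)|},
\]
where $P'$ ranges over the other paths of $\mathcal P$ that share an edge with~$P$. Fix~$P$, and consider the paths $P'$ that share exactly $j$ edges with it, where $1\le j\le r-1$. There are $O(1)$ choices for the shared edges and for their positions and directions in~$P'$.

If some end of $P'$ is not on a shared edge, we choose that end last, in at most $m$ ways. The shared edges cover at least $j+1$ vertices, so there are $O(n^{r-j-1}m)$ such paths. If both ends are on shared edges, then the shared edges form at least two components and cover at least $j+2$ vertices. There are $O(n^{r-j-1})$ such paths.

The inner sum is therefore $O\bigl(\sum_{j=1}^{r-1}n^{r-j-1}m\,p^{r-j}\bigr)=O(d^{r-1}m/n)$, as required.
\end{proof}

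\begin{proof}[Proof of Lemma~\ref{lem:small}]
We use the following case of a theorem of Le, Levina and Vershynin \cite[Theorem~2.1]{LLV}. With probability at least $1-1/n$, whenever all edges at some set of at most $10n/d$ vertices are deleted from~$G$, the resulting adjacency matrix differs from the expected adjacency matrix of $G$ by $O(\sqrt d+\sqrt{d'})$ in operator norm. Here $d'$ is the maximum degree after the deletion.

We have $H=10d$, so by \eqref{eq:chernoff} a given vertex is heavy with probability at most~$\e^{-d}$. Hence whp at most $10n/d$ vertices are heavy. The adjacency matrix $A$ of $\Go$ thus whp satisfies
\[
\|A-p\one\one^{\mathsf T}\|=O(\sqrt d)\qquad\text{and}\qquad\|A\|\le\Delta(\Go)\le10d .
\]
For every $S\subseteq[n]$ it follows that $\|A\one_S\|\le p|S|\sqrt n+O(\sqrt{d|S|})$. The sum of the degrees in $\Go^r[S]$ is at most the number of walks of length between $1$ and $r$ from $S$ to $S$ in~$\Go$. This number is
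\[
\sum_{j=1}^r\one_S^{\mathsf T}A^j\one_S\le r(10d)^{r-1}\|A\one_S\|\sqrt{|S|}=|S|\cdot O\bigl(D\sqrt{|S|/n}+D/\sqrt d\,\bigr),
\]
which proves the lemma.
\end{proof}

\end{document}
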